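\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\P{{\bf P}}
\def\E{{\bf E}}
\def\Q{{\bf Q}}
\def\m{{\bf m}}
\def\T{{\mathbb T}}
\def\ee{\mathrm{e}}
\def\d{\,\mathrm{d}}
\def\pa#1{\overleftarrow{#1}}
\def\Vb{\overline{V}}

\begin{document}

\centerline{\Large\bf Recurrence of slow biased walks on arbitrary trees}

\bigskip\bigskip

{\leftskip=2truecm \rightskip=2truecm \small
\noindent{\slshape\bfseries Summary.} We consider the randomly biased walk on an arbitrary locally finite tree. The biases are i.i.d.\ and uniformly elliptic, with a law of the kind that produces slow movement on Galton--Watson trees. The theorem of Lyons and Pemantle decides whether the walk is recurrent unless the tree is critical. We give a deterministic necessary and sufficient condition that holds for every tree. It comes from a uniform estimate: up to a constant depending only on the law of the biases, the mean escape probability equals the best first-moment bound provided by a barrier. In particular, the walk is recurrent exactly when there are cutsets of arbitrarily small total conductance. We also find the threshold for trees of regular growth, and show that no capacity criterion or series test can replace our condition.
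\par}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Let $\T$ be an infinite, locally finite tree with root $\varnothing$. Finite branches have no bearing on recurrence, so we suppose that $\T$ has no leaves; otherwise it is arbitrary. We write $|x|$ for the generation of a vertex $x$, $\pa x$ for its parent, and $\T_n$ for the $n$-th generation. The root is given a parent $\pa\varnothing$, which is not counted as a vertex.

Let $A_x$, $x\ne\varnothing$, be independent copies of a positive random variable $A$, under a probability $\P$. Given this environment $\omega$, the randomly biased walk $(X_n)$ starts at $\varnothing$. From $x$, it jumps to $\pa x$ or to a child $y$ with probabilities proportional to $1$ and to $A_y$ respectively, and it is reflected at $\pa\varnothing$. Its law is denoted by $P_\omega$.

The first question about this walk is whether it is recurrent. Let
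$$p:=\min_{0\le t\le 1}\E(A^t),$$
and let $\mathrm{br}(\T)$ be the branching number of Lyons~\cite{L90}. Lyons and Pemantle~\cite{LP} proved that the walk is a.s.\ transient if $p\,\mathrm{br}(\T)>1$, and a.s.\ recurrent if $p\,\mathrm{br}(\T)<1$. On critical trees, where $p\,\mathrm{br}(\T)=1$, both behaviours occur. For constant $A$, a capacity decides between them (Lyons~\cite{L90,L92}). The case $\E(\log A)=0$ was studied by Pemantle and Peres~\cite{PP}.

We deal with the laws that make the walk slow. Our standing assumptions are
\begin{equation}\label{slow}
\E(\log A)<0\le \E(A\log A),
\end{equation}
and, for some integer $M\ge1$,
\begin{equation}\label{ell}
|\log A|\le M\quad\hbox{a.s.}
\end{equation}
Condition \eqref{slow} says that $p=\E(A^\alpha)<1$ for a unique $\alpha\in(0,1]$ satisfying $\E(A^\alpha\log A)=0$. On a Galton--Watson tree of mean offspring $1/p$, the maximal displacement in $n$ steps then has order $(\log n)^3$; see \cite{HS07,FHS}. The value $\alpha=1$ gives the boundary case, in which Hu and Shi~\cite{HS} proved that $|X_n|/(\log n)^2$ converges in law.

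Much less is known on general critical trees. For $\alpha<1$, and under a regularity condition on the law of $A$, Pemantle~\cite{P93} found constants $c_1$, $c_2$ with the following property. The walk is recurrent if $\#\T_n\le p^{-n}\ee^{c_1n^{1/3}}$, and transient if $\T$ has positive capacity in the gauge $p^n\ee^{-c_2n^{1/3}}$. He left open the case between these conditions. This gap is not only a matter of constants, since an irregular tree may have large generations and a small capacity.

We close the gap, for all $\alpha\in(0,1]$. Our starting point is a device of \cite{HS}. There, a barrier is placed at the first vertices that lie in a valley of the potential of prescribed depth, and the chance of reaching it is bounded by a first moment. We prove that if the depth may vary from vertex to vertex, then {\it this first-moment bound loses only a constant factor, on every tree}. Recurrence is thus decided by a deterministic minimization problem. The same estimate shows that, almost surely,
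\begin{equation}\label{intro-cut}
(X_n)\hbox{ is recurrent}\quad\Longleftrightarrow\quad \inf_{\Pi}\ \sum_{x\in\Pi}\ \prod_{\varnothing<y\le x}A_y=0,
\end{equation}
where $\Pi$ runs over the sets of vertices separating the root from infinity, and the product is along the path to $x$. Such cutset sums govern the flow of water through a random network (Falconer~\cite{Fal}, Lyons and Pemantle~\cite{LP}). So in the slow regime, current flows exactly when water does.

This is not the usual outcome. Pemantle~\cite{P95} observes that when a gap between first- and second-moment conditions has been resolved, it is the capacity condition that turned out to be sharp. Indeed, \eqref{intro-cut} fails for $A\equiv\frac12$ on the binary tree. Under our assumptions, we show that no capacity criterion exists at all.

We do not know whether \eqref{ell} can be weakened to the exponential moments assumed in \cite{HS}. No smoothness or non-lattice condition on $A$ is needed.

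\section{Barriers, and statement of results}
\label{s:results}

The walk is reversible, and the edge from $\pa x$ to $x$ has conductance $\ee^{-V(x)}$, where the {\bf potential} and its running maximum are
$$V(x):=-\sum_{\varnothing<y\le x}\log A_y,\qquad \Vb(x):=\max_{\varnothing\le y\le x}V(y).$$
For $N\ge1$, let
$$\beta_N:=P_\omega\{(X_n)\hbox{ hits }\T_N\hbox{ before }\pa\varnothing\},\qquad \Phi_N:=\min_\Pi\sum_{x\in\Pi}\ee^{-V(x)},$$
the minimum being over sets $\Pi$ that meet every path from $\varnothing$ to $\T_N$.

A {\bf barrier} is a deterministic function $h:\{|x|\le N\}\to[0,\infty]$ that vanishes on $\T_N$. We set
$$\mathscr L_h:=\{x:\ \Vb(x)-V(x)\ge h(x),\ \ \Vb(y)-V(y)<h(y)\ \hbox{ for all }y<x\},$$
and
\begin{equation}\label{KN}
K_N:=\inf_h\ \E\Big(\sum_{x\in\mathscr L_h}\ee^{-\Vb(x)}\Big).
\end{equation}

This number involves only the tree and a one-dimensional random walk. Let $Y,Y_1,Y_2,\ldots$ be independent copies of $\log A$ and $S_n:=Y_1+\cdots+Y_n$, so that $S$ is a copy of $-V$ along a path. Under a second probability $\Q$, let the $Y_i$ be i.i.d.\ with law $p^{-1}\ee^{\alpha y}\P(Y\in\mathrm dy)$. They are then centred, with variance $\sigma^2:=p^{-1}\E[A^\alpha(\log A)^2]>0$. We also use $\Q$ for the expectation. With $\underline S_n:=\min_{0\le k\le n}S_k$, and $x_k$ the ancestor of $x$ in $\T_k$, the expectation in \eqref{KN} equals
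$$\sum_{n=0}^Np^n\sum_{x\in\T_n}\Q\Big[\ee^{\underline S_n-\alpha S_n};\ n\hbox{ is the first $k$ with }S_k-\underline S_k\ge h(x_k)\Big].$$

The infimum can be computed by a recursion. For $s\ge0$, put
$$\mathscr Pg(s):=\E\big[\ee^{-(s+Y)^-}g((s+Y)^+)\big].$$
Define $U_x:=1$ for $x\in\T_N$, and
\begin{equation}\label{U}
U_x:=\min\Big\{1,\ \sum_{y:\,\pa y=x}\mathscr PU_y\Big\},\qquad |x|<N.
\end{equation}
We shall need lines more general than $\mathscr L_h$. Suppose that each $x$ is assigned an event that depends only on $(A_y,\ y\le x)$, and is sure if $|x|=N$. The first vertices on the paths from the root whose events occur form a {\it stopping line} $\mathscr L$. Its {\it cost} is $\E\sum_{x\in\mathscr L}\ee^{-\Vb(x)}$.

\begin{lemma}\label{l:DP}
We have $K_N=U_\varnothing(0)$, and every stopping line has cost at least $K_N$.
\end{lemma}

\begin{proof}
Let $y$ be a child of $x$, and $s:=\Vb(x)-V(x)$. Then $\Vb(y)-V(y)=(s+\log A_y)^+$ and $\Vb(y)=\Vb(x)+(s+\log A_y)^-$. By backward induction, given $(A_z,\ z\le x)$, the least conditional cost of a stopping line in the subtree of $x$ is $\ee^{-\Vb(x)}U_x(s)$. It is optimal to stop when $U_x(s)=1$. Each $U_x$ is continuous and non-decreasing, so this rule gives $\mathscr L_h$ with $h(x):=\inf\{s\ge0:U_x(s)=1\}$.
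\end{proof}

Here is our main theorem.

\begin{theorem}\label{t:main}
Assume \eqref{slow} and \eqref{ell}. There is a constant $C$, depending only on the law of $A$, such that for every tree $\T$ and every $N\ge1$,
$$\E(\beta_N)\ \le\ \E(\Phi_N)\ \le\ K_N\ \le\ C\,\E(\beta_N).$$
\end{theorem}

By \eqref{U}, $K_N$ decreases to a limit $K(\T)$ as $N\to\infty$.

\begin{corollary}\label{c:main}
Assume \eqref{slow} and \eqref{ell}. On every tree, the walk is a.s.\ recurrent if $K(\T)=0$, and a.s.\ transient if $K(\T)>0$. Moreover, \eqref{intro-cut} holds almost surely.
\end{corollary}

Equation \eqref{U} is a linear equation with a cutoff, in the spirit of Brunet and Derrida~\cite{BD}. Theorem \ref{t:main} says that this approximation is correct up to a constant factor, however irregular the branching is. For homogeneous branching Brownian motion with absorption, estimates of this precision were obtained by Berestycki, Berestycki and Schweinsberg~\cite{BBS} from an explicit barrier.

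Our next two results concern trees whose growth is close to critical. Let
$$\gamma:=\begin{cases}\pi^2\alpha^2\sigma^2/2,&\alpha<1,\\ \pi^2\sigma^2/8,&\alpha=1,\end{cases}\qquad\quad a_c:=\min_{b>0}\Big(b+\frac{3\gamma}{b^2}\Big)=\frac32(6\gamma)^{1/3}.$$
A {\it flow} is a function $\mu\ge0$ on $\T$ such that $\mu(x)=\sum_{\pa y=x}\mu(y)$ for all $x$.

\begin{theorem}\label{t:threshold}
Assume \eqref{slow} and \eqref{ell}.

{\rm(i)} If $a<a_c$ and $\#\T_n\le p^{-n}\ee^{an^{1/3}}$ for all large $n$, the walk is a.s.\ recurrent.

{\rm(ii)} If $a>a_c$ and a non-zero flow satisfies $\mu(x)\le p^{|x|}\ee^{-a|x|^{1/3}}$ for all $x$, the walk is a.s.\ transient.
\end{theorem}

Thus Pemantle's two constants can be taken arbitrarily close to $a_c$. For $\alpha<1$, this is the constant of Jaffuel~\cite{J} for the branching random walk with absorption. The factor $4$ between the two cases of $\gamma$ appears in Faraud, Hu and Shi~\cite{FHS}. Our proof of Theorem \ref{t:threshold} uses corridors as these two papers do.

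Recall that a tree is spherically symmetric if the degree of a vertex depends only on its generation.

\begin{theorem}\label{t:notest}
Assume \eqref{slow} and \eqref{ell}. There are three spherically symmetric trees, with generation sizes $m_n^+$, $m_n^-$ and $m_n^+\wedge m_n^-$, such that the walk is a.s.\ transient on the first two and a.s.\ recurrent on the third.

Consequently, there are no functions $G_n\ge0$ for which transience on spherically symmetric trees is equivalent to $\sum_nG_n(\#\T_n)<\infty$.
\end{theorem}

On these trees, positivity of the capacity in a given gauge is a condition of this form (Lyons~\cite{L92}). So no gauge gives an exact criterion.

Let us describe the proof of Theorem \ref{t:main}. We build a barrier from the escape probabilities themselves. Fix $N$, and set
$$H(x):=\sum_{\varnothing\le y\le x}\ee^{V(y)},\qquad \zeta(x):=\log H(x)-V(x).$$
Apart from the term $y=\varnothing$, $\ee^{\zeta(x)}$ is the quantity that defines the barrier of \cite{HS}. The first of our two intermediate estimates concerns a single path.

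\begin{proposition}\label{p:path}
There exist $\delta\in(0,\frac18]$ and $C$, depending only on the law of $A$, with the following property. Let $F\ge0$ be a bounded Borel function of $(A_y,\ \varnothing<y\le x)$, non-increasing in each variable, and let $\nu(\mathrm ds):=\E[F/H(x);\ \zeta(x)\in\mathrm ds]$. Then for $0\le j\le a$,
\begin{align}
\nu([a,\infty))&\le C\,\ee^{-2\delta j}\,\nu([a-j,\infty)),\label{tail}\\
\E\big[F\,\ee^{-\Vb(x)};\ \zeta(x)\ge a\big]&\le C\int \ee^{-(1+\delta)(a-s)^+}\nu(\mathrm ds).\label{maxsum}
\end{align}
\end{proposition}

Let $\varphi(t):=t/(1+t)$. Let $\beta(x)$ be the probability that the walk started at $x$ hits $\T_N$ before $\pa x$. Then $\beta=1$ on $\T_N$, and the Markov property gives $\beta(x)=\varphi(B_x)$ for $|x|<N$, where $B_x:=\sum_{\pa y=x}A_y\beta(y)$. For real $s$, define
$$u_x(s):=\E[\varphi(\ee^sB_x)]\quad(|x|<N),\qquad u_x(s):=1\quad(|x|=N).$$
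In particular $u_\varnothing(0)=\E(\beta_N)$. For $\eta\in(0,\frac12]$, let
\begin{equation}\label{w}
w(x):=\min\Big\{s\ge0:\ \max_{0\le t\le s}\ee^{\delta(s-t)}u_x(t)\ge\eta\Big\}.
\end{equation}
Let $\nu_x$ be the measure of Proposition \ref{p:path} associated with $F:={\bf 1}_{\{\zeta(y)<w(y),\ \forall y<x\}}$.

\begin{proposition}\label{p:tree}
There exist $\eta$ and $C$, depending only on the law of $A$, such that
$$\sum_{|x|\le N}\int u_x(s)\,\ee^{-\delta(w(x)-s)^+}\nu_x(\mathrm ds)\le C\,\E(\beta_N).$$
\end{proposition}

Proposition \ref{p:tree} is the heart of the paper. We know almost nothing about the shape of $w$, so we cannot estimate the probability of staying below it. Instead, we show that a path which narrowly misses $w$ can be changed, at a polynomial price, into one which crosses it. A path has only one first crossing, so near misses must be few. Local modifications of this kind are familiar in percolation (Aizenman and Grimmett~\cite{AG}).

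The remaining sections are as follows.

\medskip
\qquad$\bullet$ Section \ref{s:prelim}, environment: three preliminary lemmas.

\qquad$\bullet$ Section \ref{s:path}, environment: proof of Proposition \ref{p:path}.

\qquad$\bullet$ Section \ref{s:spine}, biased walk: escape probabilities and their spine.

\qquad$\bullet$ Section \ref{s:tree}, biased walk: proof of Proposition \ref{p:tree}.

\qquad$\bullet$ Section \ref{s:main}, biased walk: proofs of Theorem \ref{t:main} and Corollary \ref{c:main}.

\qquad$\bullet$ Section \ref{s:critical}, critical trees: proofs of Theorems \ref{t:threshold} and \ref{t:notest}.
\medskip

We write $y<x$ when $y$ is a strict ancestor of $x$. Unless stated otherwise, $c$, $C$, $C_1,\ldots$ are positive constants depending only on the law of $A$; unnumbered ones may change from line to line. By \eqref{slow}, we can fix $c_0>0$ such that $\P(Y\ge c_0)\ge c_0$ and $\P(Y\le-c_0)\ge c_0$.

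\section{Environment: three preliminary lemmas}
\label{s:prelim}

The first lemma says that a centred walk can follow a curve at a polynomial price. The second is a counting inequality on the cube. Both are used in Section \ref{s:tree}. The third measures what is gained by lowering a path, and leads to Proposition \ref{p:path}.

\begin{lemma}\label{l:tube}
There is an integer $C_1$ with the following property. Let $\ell\ge1$, and let $\chi:[0,\ell]\to\mathbb R$ satisfy $|\chi(s)-\chi(t)|\le|s-t|^{1/2}$. With $r_i:=\min(i,\ell-i)^{1/2}$,
$$\Q\big(|\chi(0)+S_i-\chi(i)|\le C_1+r_i/4,\ \ 0\le i\le\ell\big)\ge(\ell+1)^{-C_1}.$$
\end{lemma}

\begin{proof}
Call $|\chi(0)+S_i-\chi(i)|$ the error. Donsker's theorem, the full support of Wiener measure and the Arzel\`a--Ascoli theorem give $n_0\ge2$ and $c>0$ such that the following holds on any time block of length $n\ge n_0$. If the initial error is at most $\sqrt n/16$, then with conditional probability at least $c$, the error is at most $\sqrt n/8$ throughout and at most $\sqrt n/100$ at the end.

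If $\ell<4n_0$, the event in the lemma is sure for large $C_1$. Otherwise, let $m$ be the largest integer with $\ell2^{-m}\ge2n_0$. Cut $[0,\ell]$ at the integer parts of $\ell2^{-i}$ and $\ell(1-2^{-i})$, $1\le i\le m$. Adjacent blocks have lengths within a factor $3$, and each length exceeds the distance from the block to $\{0,\ell\}$ by at most $4n_0+1$. Applying the block estimate $2m$ times gives the lower bound $c^{2m}$.
\end{proof}

A {\it flip} changes one coordinate of a point of $\{0,1\}^n$ from $0$ to $1$. For a decreasing set $\mathscr A\subset\{0,1\}^n$, let $\partial\mathscr A$ be the set of points outside $\mathscr A$ obtained from a point of $\mathscr A$ by one flip.

\begin{lemma}\label{l:cube}
Let $J\ge8$ be an integer and $n\ge J^2$. Let $\mathscr E\subset\mathscr A$ be such that any $J$ flips take any point of $\mathscr E$ out of $\mathscr A$. Then
$$\#\mathscr E\le \ee^{16}J\ \#\partial\mathscr A+2\ee^{-2n/J^2}\,\#\mathscr A.$$
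\end{lemma}

\begin{proof}
Let $e_r$, $a_r$, $d_r$ be the densities of $\mathscr E$, $\mathscr A$, $\partial\mathscr A$ among the points with $r$ ones. As in Lubell~\cite{Lub}, consider a uniform maximal chain, whose $r$-th point is uniform on its level. It shows that $a_r$ is non-increasing, and that $e_r\le d_{r+1}+\cdots+d_{r+J}$ if $r+J\le n$.

If $r\le n/2+n/J$ and $r<r'\le r+J$, then $r'\le n/2+2n/J$, so $\binom nr\le(1+16/J)^J\binom n{r'}$. These levels contribute at most $\ee^{16}J\,\#\partial\mathscr A$ to $\#\mathscr E$. By Hoeffding's inequality, the others contribute at most $a_{\lfloor n/2\rfloor}2^n\ee^{-2n/J^2}$. Finally, $\#\mathscr A\ge2^{n-1}a_{\lfloor n/2\rfloor}$.
\end{proof}

Let $\varepsilon>0$, $d>0$ and $\ell_0:=\lceil d/\varepsilon\rceil$. Let ${\bf Y},{\bf Y}'\in[-M,M]^n$ have partial sums $S$ and $S'$. A time $i\le n$ is {\it $d$-flat} for ${\bf Y}$ if $S_i-S_{i-\ell}\ge-\varepsilon\ell$ for some $\ell\in[\ell_0,i]$. We call ${\bf Y}'$ an {\it $(i,d)$-lowering} of ${\bf Y}$ if, for some $\ell\in[\ell_0,i]$,
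\begin{align}
&Y'_k\le Y_k\ \hbox{ for }i-\ell<k\le i,\qquad Y'_k=Y_k\ \hbox{ for all other $k$};\label{L1}\\
&d\le S_i-S'_i\le(1+\varepsilon)d;\label{L2}\\
&S'_i-S'_{i-k}\le-\varepsilon k\ \hbox{ for }\ell_0<k\le\ell.\label{L3}
\end{align}

\begin{lemma}\label{l:lower}
There exist $\varepsilon\in(0,\alpha/8]$, $d_0$ and $C$ such that the following holds for $d\ge d_0$ and $1\le i\le n$. If $G,G'\ge0$ are Borel functions such that $G({\bf Y})\le G'({\bf Y}')$ whenever ${\bf Y}'$ is an $(i,d)$-lowering of ${\bf Y}$, then
$$\E[G({\bf Y});\ i\hbox{ is $d$-flat}]\le C\,\ee^{-3\alpha d/4}\,\E[G'({\bf Y})].$$
\end{lemma}

\begin{proof}
We first lower one increment. For $0<\theta\le1/(2M)$, move $y$ to $y'$ with probability $\theta(y-y')^+\Q(Y\in\mathrm dy')$, and leave it unchanged otherwise. As $\Q(Y)=0$, this operation sends the $\Q$-law of $Y$ to the law whose density with respect to it is
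$$1+\theta\,\Q[(Y-y)^+]-\theta\,\Q[(y-Y)^+]=1-\theta y.$$
The mean decrease from $y$ is $\theta\kappa(y)$, where $\kappa(y):=\Q[((y-Y)^+)^2]\le4M^2$. The function $\kappa$ is convex and non-decreasing, and $\kappa_0:=\kappa(-c_0/2)>0$. We fix
$$\varepsilon:=\min\{\alpha/8,\ c_0/6,\ \kappa_0/(4M),\ \alpha\kappa_0/40\}.$$

Next we choose a window. Put $\ell_{m+1}:=\lfloor(1+\frac{\varepsilon}{2M})\ell_m\rfloor$. For $d\ge4M$ we have $\ell_{m+1}\ge(1+\frac\varepsilon{4M})\ell_m$. When $\ell_m\le i$, let $a_m({\bf Y}):=(S_i-S_{i-\ell_m})/\ell_m$. Fix $s\in[2\varepsilon,3\varepsilon]$. If $i$ is $d$-flat with length $\ell$, the largest $\ell_m\le\ell$ has $a_m\ge-2\varepsilon$. So there is a smallest $m$ with $a_m({\bf Y})\ge-s$. For this $m$ and $\ell_0<k\le\ell_m$, choose $m'<m$ with $\ell_{m'}<k\le\ell_{m'+1}$. Then
\begin{equation}\label{steep}
S_i-S_{i-k}\le-2\varepsilon\ell_{m'}+\tfrac\varepsilon2\ell_{m'}\le-\varepsilon k.
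\end{equation}

By Jensen's inequality, the average $\bar\kappa$ of $\kappa(Y_k)$ over $i-\ell_m<k\le i$ lies in $[\kappa_0,4M^2]$. Let $\mathscr T$ be the finite set of multiples of $\varepsilon/(12M^2)$ in $(0,2/\kappa_0]$. Some $t\in\mathscr T$ satisfies $t\bar\kappa\in[1+\frac\varepsilon3,1+\frac{2\varepsilon}3]$. Apply the one-step operation independently to each increment in the window, with $\theta:=td/\ell_m\le1/(2M)$. The total decrease has mean $t\bar\kappa d$ and variance at most $4Md$. For large $d_0$, Chebyshev's inequality gives \eqref{L2} with probability at least $\frac12$. In that case the result ${\bf Y}'$ is an $(i,d)$-lowering by \eqref{steep}, and it belongs to
$$E_{m,s}:=\{a_{m'}<-s\ \hbox{ for all }m'<m,\quad a_m\ge-s-2d/\ell_m\}.$$

For a lowering, $G({\bf Y})\ee^{-\alpha S_n}\le\ee^{-\alpha d}G'({\bf Y}')\ee^{-\alpha S'_n}$. Summing over the possible $m$ and $t$, we get
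$$\Q[G\ee^{-\alpha S_n};\ i\hbox{ is $d$-flat}]\le2\ee^{-\alpha d}\sum_{m,t}\Q\Big[G'\ee^{-\alpha S_n}\,{\bf 1}_{E_{m,s}}\prod_{i-\ell_m<k\le i}\Big(1-\frac{td}{\ell_m}Y_k\Big)\Big].$$
On $E_{m,s}$ we have $a_m\ge-5\varepsilon$, so the product is at most $\ee^{5t\varepsilon d}\le\ee^{\alpha d/4}$.

It remains to bound the number of $m$ that contribute. For given ${\bf Y}$ and $s$, at most one $m$ satisfies both ${\bf Y}\in E_{m,s}$ and $a_m\ge-s$. Hence
$$\frac1\varepsilon\int_{2\varepsilon}^{3\varepsilon}\sum_m{\bf 1}_{E_{m,s}}\d s\le1+\sum_m\frac{2d}{\varepsilon\ell_m}\le C.$$
We average over $s$, and use $\mathrm d\P/\mathrm d\Q=p^n\ee^{-\alpha S_n}$.
\end{proof}

\section{Environment: proof of Proposition \ref{p:path}}
\label{s:path}

Let $n:=|x|$, and identify $-V$ along the path to $x$ with $S$. Then $H(x)$ becomes $H:=\sum_{k=0}^n\ee^{-S_k}$, and $\zeta(x)$ becomes $\zeta:=S_n+\log H$. Primes refer to a lowering ${\bf Y}'$ of ${\bf Y}$. With $\Delta:=S_n-S'_n$, we always have
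\begin{equation}\label{primes}
F'\ge F,\qquad H\le H'\le\ee^\Delta H.
\end{equation}

\noindent{\it Proof of \eqref{tail}.} Choose $C_2$ such that $(\ell_0+1)\ee^{M\ell_0}+1/\varepsilon\le\ee^{C_2d}$ for all $d\ge d_0$. Put $d:=j/(C_2+2)$. We may assume $d\ge d_0$, since \eqref{tail} is trivial for bounded $j$.

If $n$ is not $d$-flat, then $\ee^\zeta=\sum_{k=0}^n\ee^{S_n-S_{n-k}}\le\ee^{C_2d}<\ee^a$. So $n$ is $d$-flat on $\{\zeta\ge a\}$. On this event, an $(n,d)$-lowering satisfies $\zeta'\ge\zeta-2d\ge a-j$. By \eqref{L1} and \eqref{L3}, it also satisfies
$$H'\le H+\ee^{-S'_n}\sum_{k<\ell}\ee^{S'_n-S'_{n-k}}\le H+\ee^{j-S_n}\le2H.$$
We apply Lemma \ref{l:lower} with $G:=F{\bf 1}_{\{\zeta\ge a\}}/H$ and $G':=2F{\bf 1}_{\{\zeta\ge a-j\}}/H$. This gives \eqref{tail} with $\delta:=\min\{\frac\alpha8,\frac{3\alpha}{8(C_2+2)}\}$.\hfill$\Box$

\medskip

\noindent{\it Proof of \eqref{maxsum}.} Let
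$$G_0:=\frac FH\,\ee^{-(1+\delta)(a-\zeta)^+}=F\min\{H^{-1},\ \ee^{(1+\delta)(S_n-a)}H^\delta\}.$$
For an integer $j\ge1$, call a time $i\in[0,n]$ {\it low} if $S_i\le\underline S_n+j$, and let $R_j$ be the number of low times. The left-hand side of \eqref{maxsum} is at most
$$\E[G_0H\ee^{\underline S_n}]\le\sum_{j\ge1}\ee^{1-j}\,\E[G_0R_j].$$
Since $R_j$ is non-decreasing in $j$, it is enough to prove that for $j\ge d_0$,
\begin{equation}\label{Rj}
\E[G_0R_j]\le Cj^2\ee^{(1-\alpha/4)j}\,\E[G_0].
\end{equation}

Take $d:=j+1$. All low times except the first $\ell_0$ are $d$-flat, by comparison with the first low time. Let $i$ be low, and let ${\bf Y}'$ be an $(i,d)$-lowering. By \eqref{primes} and the bounds $\delta,\varepsilon\le\alpha/8$,
$$G_0({\bf Y})\le\ee^{(1+\delta)(1+\varepsilon)d}G_0({\bf Y}')\le\ee^{(1+\alpha/2)d}G_0({\bf Y}').$$
Moreover,
\begin{equation}\label{marked}
S'_k\ge S'_i+1\ \hbox{ for }k<i-\ell_0,\qquad S'_k\ge S'_i-j\ \hbox{ for }k\ge i.
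\end{equation}
Indeed, for $k\le i-\ell$ we have $S'_k=S_k\ge S_i-j\ge S'_i+1$. The other $k<i-\ell_0$ are covered by \eqref{L3}, and the increments after $i$ are unchanged.

A given sequence ${\bf Y}'$ satisfies \eqref{marked} for at most $(j+1)(\ell_0+1)$ values of $i$. This is because $S'$ drops by at least $1$ between two such values more than $\ell_0$ apart, and by at most $j$ after the first one. We apply Lemma \ref{l:lower} to $G:=G_0{\bf 1}_{\{i\ \mathrm{low}\}}$, with $G'$ equal to $\ee^{(1+\alpha/2)d}G_0$ times the indicator of \eqref{marked}. Summing over $i$ gives
$$\E[G_0R_j]\le\Big(\ell_0+C(j+1)(\ell_0+1)\,\ee^{(1-\alpha/4)d}\Big)\E[G_0],$$
which is \eqref{Rj}.\hfill$\Box$

\section{Biased walk: escape probabilities and their spine}
\label{s:spine}

In this section and the next, constants do not depend on $\eta$, provided that $\eta$ is small enough in terms of the law of $A$.

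\subsection{The functions $u_x$ and $w$}

Each $u_x$ is positive, and
\begin{equation}\label{lip}
u_x(s)\le u_x(s+t)\le\ee^tu_x(s),\qquad t\ge0.
\end{equation}
Write $s\oplus y:=\log(1+\ee^{s+y})$. For $|x|<N$, let
$$\widetilde u_x(s):=\sum_{\pa y=x}\E\big[\varphi(\ee^{s+Y})\,u_y(s\oplus Y)\big],\qquad \varrho_x(s):=\frac{u_x(s)}{\widetilde u_x(s)}.$$
The next lemma says that $u$ nearly solves a linear equation where it is small. The identity behind it is the one that links conductances to percolation in Lyons~\cite{L92}.

\begin{lemma}\label{l:u}
For $|x|<N$ and $s\ge0$, we have $1-u_x(s)\le\varrho_x(s)\le1$, and $u_x(s)\ge c\,u_y(s)$ for each child $y$ of $x$.
\end{lemma}

\begin{proof}
Let $t_y:=\ee^sA_y\beta(y)$. These variables are independent as $y$ ranges over the children of $x$, and $u_x(s)=\E\varphi(\sum_yt_y)$. The identity $\varphi(z\varphi(B))=\varphi(z)\varphi((1+z)B)$ gives
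$$\E\varphi(t_y)=\E[\varphi(\ee^{s+Y})u_y(s\oplus Y)],$$
which also holds if $|y|=N$. Furthermore,
$$\sum_y\frac{\varphi(t_y)}{1+\sum_{z\ne y}t_z}\le\varphi\Big(\sum_yt_y\Big)\le\sum_y\varphi(t_y).$$
We take expectations, using independence and $\E[(1+\sum_{z\ne y}t_z)^{-1}]\ge1-u_x(s)$. This proves the bounds on $\varrho_x$. Finally, $u_x(s)\ge\E\varphi(t_y)\ge\varphi(\ee^{-M})\ee^{-M}u_y(s)$.
\end{proof}

The function $w$ of \eqref{w} is finite, and vanishes on $\T_N$. If $w(x)=0$, then $u_x\ge\eta$ on $[0,\infty)$. If $w(x)>0$, then
\begin{equation}\label{below}
u_x(s)\le\begin{cases}\eta\,\ee^{-\delta(w(x)-s)},&0\le s\le w(x),\\ \eta\,\ee^{s-w(x)},&s\ge w(x),\end{cases}
\end{equation}
with equality at some point of $[0,w(x)]$. The maximum in \eqref{w} is multiplied by at least $\ee^{\delta t}$ when $s$ increases by $t$. So the last assertion of Lemma \ref{l:u} gives
\begin{equation}\label{wlip}
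w(\pa y)\le w(y)+C.
\end{equation}

\subsection{The spine}

We follow one line of descent under a size-biased law, as in Lyons, Pemantle and Peres~\cite{LPP}. The {\it spine} is a Markov chain $(\xi_k,\zeta_k)$ on $\T\times[0,\infty)$, stopped at generation $N$. From $(x,s)$, it chooses a child $y$ and an increment $t$ with probability
$$\frac{\varphi(\ee^{s+t})\,u_y(s\oplus t)}{\widetilde u_x(s)}\ \P(Y\in\mathrm dt),$$
and moves to $(y,s\oplus t)$. We write $\m_{x,s}$, or $\m$, for its law and expectation. We keep the notation $Y_k$ and $S_k$ for the increments and their sums.

By \eqref{lip}, the numerator above is non-decreasing in $t$, and its product with $\ee^{-t}$ is non-increasing. Therefore
\begin{equation}\label{elliptic}
\m(Y_{k+1}\in\mathrm dt\mid\hbox{the first $k$ steps})\ge\ee^{-2M}\,\P(Y\in\mathrm dt).
\end{equation}
When $\zeta_0=s$ and $\zeta_k=\zeta_{k-1}\oplus Y_k$, we have
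\begin{equation}\label{W}
W_k:=\prod_{i=1}^k\varphi(\ee^{\zeta_{i-1}+Y_i})=\ee^{s+S_k-\zeta_k}=\Big(1+\sum_{i=1}^k\ee^{-s-S_i}\Big)^{-1}.
\end{equation}
Multiplying the transition probabilities along a descending path $x_0=x,x_1,\ldots,x_\ell$, we obtain, for any function $G\ge0$ of $Y_1,\ldots,Y_\ell$,
\begin{equation}\label{density}
\m_{x,s}[G;\ \xi_\ell=x_\ell]=\frac1{u_x(s)}\,\E\Big[G\,W_\ell\,u_{x_\ell}(\zeta_\ell)\prod_{k<\ell}\varrho_{x_k}(\zeta_k)\Big].
\end{equation}

We write
$$w_k:=w(\xi_k),\qquad D_k:=w_k-\zeta_k,\qquad \mathfrak u_k:=u_{\xi_k}(\zeta_k),\qquad \tau:=\min\{k\ge0:D_k\le0\}.$$
Note that $\tau\le N-|\xi_0|$. By \eqref{ell} and \eqref{wlip}, there is an integer $C_3$ such that
\begin{equation}\label{steps}
-M\le\zeta_{k+1}-\zeta_k\le M+1,\qquad D_k\le D_{k+1}+C_3.
\end{equation}

\section{Biased walk: proof of Proposition \ref{p:tree}}
\label{s:tree}

Let $\varepsilon_0:=\frac14\ee^{-2M}$. For $T\ge1$, consider the event
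$$\mathscr B_T:=\{\tau\le2T\}\cup\Big\{\tau>2T,\ \sum_{k=0}^{2T}\mathfrak u_k>\varepsilon_0\Big\}.$$
The next two lemmas bound the probability of a near miss by that of $\mathscr B_T$. The first applies when $\zeta$ is far from $0$. The second applies at local minima of the barrier.

\begin{lemma}\label{l:high}
Let $j,T\ge1$ be integers, and let $4MT\le s<w(x)$. Then
$$\m_{x,s}(\tau>T,\ D_T\le j)\le Cj\,\m_{x,s}(\mathscr B_T)+C\ee^{-cT/j^2}\,{\bf 1}_{\{w(x)-s\le j+C_3T\}}.$$
\end{lemma}

\begin{lemma}\label{l:low}
For an integer $q\ge0$, let $L:=q+1+C_1$ and $T=T_q:=L^2$. If $0\le s<w(x)$, then
$$\m_{x,s}\big(\tau>2T,\ \ w_T<q+1,\ \ w_k\ge q\hbox{ for all }k\le2T\big)\le L^C\,\m_{x,s}(\mathscr B_T).$$
\end{lemma}

We deduce the proposition from these lemmas before proving them.

\begin{proof}[Proof of Proposition \ref{p:tree}]
Start the spine from any state. Set
$$\Lambda:=\sum_{k<\tau}\ee^{-\delta D_k},\qquad \mathfrak n(j):=\m\big[\#\{k<\tau:D_k\le j\}\big],\qquad \mathfrak b:=1+\m\Big[\sum_{k<\tau}\mathfrak u_k\Big].$$
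By \eqref{below}, $\mathfrak b\le1+\eta\,\m[\Lambda]$. The Markov property and Markov's inequality give
\begin{equation}\label{budget}
\m\Big[\sum_{k<\tau}\m_{\xi_k,\zeta_k}(\mathscr B_T)\Big]\le2T+\frac{2T+1}{\varepsilon_0}\,\m\Big[\sum_{k<\tau}\mathfrak u_k\Big]\le CT\,\mathfrak b.
\end{equation}

We first count the times when the barrier is low. Let $R\ge1$ be an integer. Call $k$ a {\it dip} if $q:=\lfloor w_k\rfloor\le R$, $T_q\le k<\tau-T_q$, and $w_i\ge q$ whenever $|i-k|\le T_q$. By Lemma \ref{l:low} and \eqref{budget}, the mean number of dips is at most $(2R)^C\mathfrak b$.

Take any $k<\tau$ with $w_k\le R$. Unless $k$ is a dip or lies within $T_R$ of $\{0,\tau\}$, we can move by at most $T_R$ to a time before $\tau$ at which $\lfloor w\rfloor$ is smaller. This can be repeated at most $R$ times. So $k$ lies within $(R+1)T_R$ of a dip, of $0$ or of $\tau$. It follows that
\begin{equation}\label{lowcount}
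\m\big[\#\{k<\tau:w_k\le R\}\big]\le(2R)^C\,\mathfrak b.
\end{equation}

Now let $j\ge1$ be an integer, and let $T:=\lambda j^3$ with an integer $\lambda$ to be chosen. Among the times $k<\tau$ with $D_k\le j$, at most $T$ satisfy $k<T$. If $k\ge T$ and $\zeta_{k-T}<4MT$, then $w_k\le j+(5M+1)T$, and $k$ is counted in \eqref{lowcount}. For the other times, we apply Lemma \ref{l:high} at time $k-T$, and then \eqref{budget}. This yields
$$\mathfrak n(j)\le(2\lambda j)^{C_4}\,\mathfrak b+C\ee^{-c\lambda j}\,\mathfrak n\big((1+C_3)\lambda j^3\big),$$
with constants independent of $\lambda$. The number $\mathfrak n^*:=\sup_{j\ge1}j^{-C_4}\mathfrak n(j)$ is finite, because $\mathfrak n\le N$. Choose $\lambda$ so large that $C\ee^{-c\lambda j}((1+C_3)\lambda j^2)^{C_4}\le\frac12$ for all $j\ge1$. Then $\mathfrak n^*\le2(2\lambda)^{C_4}\mathfrak b$, and so
$$\m[\Lambda]\le\sum_{j\ge1}\ee^{-\delta(j-1)}\mathfrak n(j)\le C\,\mathfrak b\le C+C\eta\,\m[\Lambda].$$
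For small $\eta$, we conclude that $\m[\Lambda]\le C_5$ for every starting state.

Khas'minskii's argument~\cite{Kh} turns this into an exponential moment. Expanding $\Lambda^n$ as a sum over ordered times, and using the Markov property, we get $\m[\Lambda^n]\le n!\,C_5^n$. Hence $\m[(1+\Lambda)\ee^{2\eta\Lambda}]\le C$ if $\eta\le1/(8C_5)$. We fix such an $\eta$.

For $i<\tau$, Lemma \ref{l:u} and \eqref{below} give $1/\varrho_{\xi_i}(\zeta_i)\le\exp(2\eta\,\ee^{-\delta D_i})$. When the spine starts from $(\varnothing,0)$, the variables $W_k$ and $\zeta_k$ in \eqref{density} are $1/H(x_k)$ and $\zeta(x_k)$. The sum in Proposition \ref{p:tree} therefore equals
$$u_\varnothing(0)\ \m_{\varnothing,0}\Big[\sum_{k\le\tau}\ee^{-\delta D_k^+}\prod_{i<k}\frac1{\varrho_{\xi_i}(\zeta_i)}\Big]\le\E(\beta_N)\ \m_{\varnothing,0}\big[(1+\Lambda)\ee^{2\eta\Lambda}\big].$$
This proves the proposition.
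\end{proof}

We now prove the two lemmas. In both we may assume $|x|+2T<N$, since otherwise $\mathscr B_T$ is sure.

\begin{proof}[Proof of Lemma \ref{l:high}]
By \eqref{steps}, the left-hand side vanishes if $w(x)-s>j+C_3T$. So we may ignore the indicator. By enlarging $C$, we may also assume that $T/j^2$ exceeds any given constant.

For $1\le i\le T$, call the pair $(Y_i,Y_{T+i})$ {\it active} if $|Y_i-Y_{T+i}|\ge c_0$. By \eqref{elliptic}, the number $n$ of active pairs stochastically dominates a binomial variable with parameters $T$ and $c_0\ee^{-2M}$. So $n\ge cT$ outside an event of $\m$-probability at most $\ee^{-cT}$, which we discard.

Fix a path $x_0,\ldots,x_{2T}$, and use \eqref{density} with $\ell=2T$. Under $\P$, condition on the inactive pairs and on the unordered values of the active pairs. The orders of the active pairs then form a uniform point of $\{0,1\}^n$, where $1$ means that the larger value comes first. Let $\bar\zeta_k:=s+S_k$. A flip raises each $\bar\zeta_k$ by an amount in $[0,2M]$, raises $\bar\zeta_T$ by at least $c_0$, and does not change $\bar\zeta_{2T}$. Since $\bar\zeta_k\ge2MT$, \eqref{W} gives
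$$\bar\zeta_k\le\zeta_k\le\bar\zeta_k+\log2,\qquad k\le2T.$$
By \eqref{lip}, $W_{2T}\,u_{x_{2T}}(\zeta_{2T})$ lies between $\frac12u_{x_{2T}}(\bar\zeta_{2T})$ and $u_{x_{2T}}(\bar\zeta_{2T})$.

Consider the decreasing set
$$\mathscr A:=\Big\{\bar\zeta_k<w(x_k)\hbox{ for all }k\le2T,\quad \sum_{k=0}^{2T}u_{x_k}(\bar\zeta_k)\le\varepsilon_0\Big\}.$$
Its complement is contained in $\mathscr B_T$; in particular $\partial\mathscr A\subset\mathscr B_T$. On $\mathscr A\cup\partial\mathscr A$, \eqref{lip} gives $\sum_ku_{x_k}(\zeta_k)\le2\ee^{2M}\varepsilon_0=\frac12$, so the product in \eqref{density} lies in $[\frac12,1]$. Thus the weight in \eqref{density} is constant on $\mathscr A\cup\partial\mathscr A$ up to a factor $4$.

The event $\{D_T\le j\}\setminus\mathscr B_T$ is contained in $\mathscr E:=\mathscr A\cap\{w(x_T)-\bar\zeta_T\le j+1\}$. Any $J:=\max(8,\lceil(j+1)/c_0\rceil)$ flips take a point of $\mathscr E$ out of $\mathscr A$, and $n\ge cT\ge J^2$. By Lemma \ref{l:cube}, the weight of $\mathscr E$ is at most $Cj$ times that of $\partial\mathscr A$, plus $C\ee^{-cT/j^2}$ times that of $\mathscr A$. We integrate over the conditioning and sum over the paths, which gives
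$$\m\big(\{D_T\le j\}\setminus\mathscr B_T\big)\le Cj\,\m(\mathscr B_T)+C\ee^{-cT/j^2}.$$
The lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:low}]
Fix a path $x_0,\ldots,x_{2T}$ such that $w(x_T)<q+1$, and $w(x_k)\ge q$ and $w(x_k)>0$ for all $k$. Other paths do not contribute to the left-hand side. It suffices to show that
\begin{equation}\label{surgery}
\m(\xi_{2T}=x_{2T},\ \mathscr B_T^c)\le L^C\,\m(\xi_{2T}=x_{2T},\ \tau\le T).
\end{equation}

On the left-hand event, $\zeta_T<L$. Let $k_1$ be the last time before $T$ at which $\zeta\ge L$, or $0$ if there is none. Let $k_2$ be the first time in $(T,2T]$ at which $\zeta\ge L$, or $2T$ if there is none. Let $a:=\lfloor\zeta_{k_2}\rfloor\wedge L$. The triple $(k_1,k_2,a)$ takes at most $T^2(L+1)$ values, so we may fix it. Note that $a=L$ if $k_2<2T$. By \eqref{steps},
$$\zeta_{k_2}\in I_2:=[a,a+M+1],\qquad \zeta_{k_1}\in I_1:=\begin{cases}[L,L+M],&k_1>0,\\ [0,L+M],&k_1=0.\end{cases}$$
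The weight in \eqref{density} is a product of three factors, corresponding to the steps before $k_1$, between $k_1$ and $k_2$, and after $k_2$. We keep the first part of the path and replace the second.

\medskip
{\it The last part.} Start the recursion $\zeta_k=\zeta_{k-1}\oplus Y_k$ from $t$ at time $k_2$. Let $\Psi(t)$ be the expectation of the third factor, which includes $u_{x_{2T}}(\zeta_{2T})$. Let $\Psi_0(t)$ be the same expectation without the terms $\varrho$, restricted to the event that $\zeta_k<w(x_k)$ for $k_2\le k\le2T$ and $\sum_{k=k_2}^{2T}u_{x_k}(\zeta_k)\le\varepsilon_0$. On this event each term of the sum is at most $\eta$.

Two chains with the same increments, started from $t$ and $t'$, stay within $|t-t'|$ of each other. So \eqref{lip}, \eqref{W} and Lemma \ref{l:u} show that for each constant $C$ there is $c>0$ such that, for small $\eta$,
\begin{equation}\label{suffix}
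\Psi(t')\ge c\,\Psi_0(t)\qquad\hbox{if }|t-t'|\le C.
\end{equation}

\medskip
{\it The middle part: upper bound.} Condition on the first $k_1$ increments, with $s_1:=\zeta_{k_1}\in I_1$. Count time from $k_1$, and put $\ell:=k_2-k_1$. Since $W_\ell\le1$ and $\alpha\le1$,
\begin{equation}\label{chernoff}
\E[W_\ell;\ \zeta_\ell\ge a]\le\E\big[W_\ell^\alpha\,\ee^{\alpha(\zeta_\ell-a)}\big]=p^\ell\ee^{\alpha(s_1-a)}.
\end{equation}
On the left-hand side of \eqref{surgery}, the last two factors thus have conditional expectation at most $p^\ell\ee^{\alpha(s_1-a)}\sup_{I_2}\Psi_0$.

\medskip
{\it The middle part: lower bound.} We return to the original times. Let $g$ be the function on $[k_1,k_2]$ that interpolates linearly between the values $s_1\wedge L$, $L$, $a$ at $k_1$, $T$, $k_2$. On each of its two pieces, either $g$ is constant, or the piece has length $L^2$ and $|g'|\le1/L$. Let $r_k$ be the square root of the distance from $k$ to $\{k_1,T,k_2\}$. Let $\chi(k)$ be the point of $[r_k/2,\ L-r_k/2]$ closest to $g(k)$. Then $\chi$ satisfies the hypothesis of Lemma \ref{l:tube} on each piece.

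Put $\bar\zeta_k:=s_1+S_k-S_{k_1}$. Applying Lemma \ref{l:tube} to both pieces gives an event of $\Q$-probability at least $L^{-C}$ on which
$$\bar\zeta_T\ge L-C_1=q+1,\qquad |\bar\zeta_{k_2}-a|\le C,\qquad \frac{r_k}4-C\le\bar\zeta_k\le L-\frac{r_k}4+C\quad(k_1\le k\le k_2).$$
By the second property, its $\P$-probability is at least $L^{-C}p^\ell\ee^{\alpha(s_1-a)}$.

On this event, $\sum_k\ee^{-\bar\zeta_k}\le C$. So by \eqref{W}, the middle factor $W$ is at least $c$, and $\bar\zeta_k\le\zeta_k\le\bar\zeta_k+C$. Since $w(x_k)\ge q=L-1-C_1$, \eqref{below} gives $u_{x_k}(\zeta_k)\le C\eta\,\ee^{-\delta r_k/4}$. The product of the terms $\varrho$ over $[k_1,k_2)$ is therefore at least $\frac12$ for small $\eta$. Moreover $|\zeta_{k_2}-a|\le C$, so \eqref{suffix} applies. Finally, $\zeta_T\ge q+1>w(x_T)$, so $\tau\le T$.

On the right-hand side of \eqref{surgery}, the last two factors thus have conditional expectation at least $L^{-C}p^\ell\ee^{\alpha(s_1-a)}\sup_{I_2}\Psi_0$. Integrating the two bounds against the first factor proves \eqref{surgery}.
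\end{proof}

Inequality \eqref{chernoff} is where the slow regime enters in an essential way. It says that a path gains nothing by keeping $\zeta$ close to $0$.

\section{Biased walk: proofs of Theorem \ref{t:main} and Corollary \ref{c:main}}
\label{s:main}

\begin{proof}[Proof of Theorem \ref{t:main}]
The first two inequalities are classical (compare \cite{P93}). The probability $\beta_N$ is the effective conductance between $\pa\varnothing$ and $\T_N$, so it is at most the total conductance of any cutset. Given a stopping line $\mathscr L$, replace each $x\in\mathscr L$ by a vertex $y\le x$ with $V(y)=\Vb(x)$. The result is a cutset, so $\Phi_N\le\sum_{x\in\mathscr L}\ee^{-\Vb(x)}$.

For the last inequality, consider the stopping line defined by the events $\{\zeta(x)\ge w(x)\}$. Lemma \ref{l:DP} and \eqref{maxsum} give
$$K_N\le C\sum_{|x|\le N}\int\ee^{-(1+\delta)(w(x)-s)^+}\nu_x(\mathrm ds).$$
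Fix $x$, and write $D:=w(x)-s$. By Proposition \ref{p:tree}, it suffices to show that
\begin{equation}\label{last}
\int\ee^{-(1+\delta)D^+}\d\nu_x\le\frac C\eta\int u_x\,\ee^{-\delta D^+}\d\nu_x.
\end{equation}

If $w(x)=0$, this holds because $u_x\ge\eta$. Otherwise, let $D_*\in[0,w(x)]$ be a value of $D$ at which equality holds in \eqref{below}. On $\{D>D_*\}$, \eqref{lip} gives $u_x\ge\eta\,\ee^{-\delta D_*-(D-D_*)}\ge\eta\,\ee^{-D}$, as required. On $\{D\le D_*\}$ we have $u_x\ee^{-\delta D^+}\ge\eta\,\ee^{-2\delta D_*}$, while \eqref{tail} gives
\begin{align*}
\int_{\{D\le D_*\}}\ee^{-(1+\delta)D^+}\d\nu_x
&\le\sum_{i=0}^{\lceil D_*\rceil}\ee^{-(1+\delta)(i-1)}\,\nu_x(D\le i\wedge D_*)\\
&\le C\ee^{-2\delta D_*}\,\nu_x(D\le D_*)\sum_{i\ge0}\ee^{-(1-\delta)i}.
\end{align*}
This proves \eqref{last}, and the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:main}]
The variables $\beta_N\le\Phi_N\le1$ decrease to limits $\beta_\infty$ and $\Phi_\infty$. The walk is transient exactly when $\beta_\infty>0$. By K\"onig's lemma, $\Phi_\infty$ is the infimum in \eqref{intro-cut}. Theorem \ref{t:main} gives
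$$\E(\beta_\infty)\le\E(\Phi_\infty)\le K(\T)\le C\,\E(\beta_\infty).$$
Changing finitely many $A_x$ changes all conductances by bounded factors. So $\{\beta_\infty>0\}$ and $\{\Phi_\infty>0\}$ are tail events, and each has probability $0$ or $1$.
\end{proof}

\section{Critical trees: proofs of Theorems \ref{t:threshold} and \ref{t:notest}}
\label{s:critical}

By Corollary \ref{c:main}, we only have to estimate $K(\T)$. For $0<v\le\infty$ and $s\ge0$, let
$$\mathscr Q_vg(s):=\Q\big[\ee^{-(1-\alpha)(s+Y)^-}g((s+Y)^+);\ \alpha(s+Y)\le v\big].$$
Then $\mathscr Q_v1\le1$, and
\begin{equation}\label{tilt}
\mathscr P\big(\ee^{\alpha\,\cdot}\,g\,{\bf 1}_{[0,v/\alpha]}\big)(s)=p\,\ee^{\alpha s}\,\mathscr Q_vg(s).
\end{equation}
We need a corridor estimate of Mogulskii's type~\cite{Mog}. We include a proof, since it has to cover the weight at the origin.

\begin{lemma}\label{l:corridor}
There are $v_0$ and $C$ such that for $v\ge v_0$, $\ell\ge1$ and $0\le s\le v/\alpha$,
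$$\big|\log\mathscr Q_v^\ell1(s)+\gamma\ell v^{-2}\big|\le C(v^{1/2}+\ell v^{-5/2}).$$
The upper bound on $\mathscr Q_v^\ell1(s)$ holds for all $s\ge0$.
\end{lemma}

\begin{proof}
Put $L:=v/\alpha$ and $b:=L^{1/2}$. Let $(f,\vartheta):=(\sin,\pi)$ if $\alpha<1$, and $(f,\vartheta):=(\cos,\pi/2)$ if $\alpha=1$. For $k=\vartheta/(L\pm4b)$, we have $k^2\sigma^2/2=\gamma v^{-2}+O(v^{-5/2})$.

For the upper bound, take $k:=\vartheta/(L+4b)$ and $g(s):=f(k(s+2b))$. On $[-b,L+b]$, we have $c/b\le g\le1$, and $\ee^{-(1-\alpha)s}g(s)$ is non-increasing. By Taylor's formula, for $s\in[0,L]$,
$$\mathscr Q_vg(s)\le\Q[g(s+Y)]=\Big(1-\frac{k^2\sigma^2}2\Big)g(s)+O(k^3)\le\ee^{-\gamma v^{-2}+Cv^{-5/2}}g(s).$$
We iterate this inequality. If $s>L$, we do so after the first step.

For the lower bound, take $k:=\vartheta/(L-4b)$ and $G(s):=f(k(s-3b))+1/b$. Since $k^3=o(k^2/b)$, we have $\Q[G(s+Y)]\ge(1-k^2\sigma^2/2)G(s)$ for all real $s$. Let $g:=G$ on the component of $\{G>0\}$ containing $[3b,L-b]$, and $g:=0$ elsewhere; if $\alpha=1$, redefine $g:=G(3b)$ on $(-\infty,3b]$. Then $g$ vanishes on $[L,\infty)$, and also on $[0,2b]$ if $\alpha<1$. Within distance $M$ of its support, $g\ge G$. Hence $\mathscr Q_vg\ge(1-k^2\sigma^2/2)g$; for $\alpha=1$ and $s<3b$, this uses $\mathscr Q_vg(s)\ge\mathscr Q_vg(3b)$.

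As $g\le2$ everywhere and $g\ge1/b$ on $[3b,L-b]$, the lower bound follows for $s$ in that interval. From any other $s\in[0,L]$, we enter the interval by $O(b)$ steps of one sign and of size at least $c_0$, at a price $\ee^{-Cb}$. This suffices, because $\mathscr Q_v^\ell1$ is non-increasing in $\ell$.
\end{proof}

From now on $n_j:=j^{12}$ and $\Delta_j:=n_j-n_{j-1}$. Constants may also depend on the numbers $a,a'$ and the function $v$ below.

\begin{lemma}\label{l:transient}
Let $v:[1,\infty)\to(0,\infty)$ be a $C^1$ function with $ct^{1/3}\le v(t)\le Ct^{1/3}$ and $0\le v'(t)\le Ct^{-2/3}$. Put $f_v(t):=v(t)+\gamma\int_1^tv(r)^{-2}\d r$. If a non-zero flow satisfies
$$\mu(x)\le Cp^n\exp(-f_v(n)-n^{3/10}),\qquad x\in\T_n,\ n\ge1,$$
then $K(\T)>0$.
\end{lemma}

\begin{proof}
Let $v_j:=v(n_j)\vee v_0$. Put $\lambda_0:=1$ and $\lambda_j:=\lambda_{j-1}/\inf_{[0,v_j/\alpha]}\mathscr Q_{v_j}^{\Delta_j}1$. For $x\in\T_n$ with $n_{j-1}\le n<n_j$, define
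$$\Theta_x(s):=\mu(x)\,p^{-n}\,\ee^{\alpha s}\,\lambda_j\ \mathscr Q_{v_j}^{n_j-n}1(s)\ {\bf 1}_{\{\alpha s\le v_j\}}.$$
By \eqref{tilt}, $\Theta_x\le\sum_{\pa y=x}\mathscr P\Theta_y$. For $n=n_j-1$, this uses $v_j\le v_{j+1}$ and the definition of $\lambda_{j+1}$.

By Lemma \ref{l:corridor}, $v_j+\log\lambda_j\le f_v(n_j)+Cj^3\le f_v(n)+Cn^{1/4}$ for $n\ge1$ in this range. So the functions $\Theta_x$ are bounded by a common constant $C'$. Backward induction in \eqref{U} gives $\Theta_x/C'\le U_x$ for every $N$. Hence $K_N\ge\Theta_\varnothing(0)/C'\ge\mu(\varnothing)/C'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:threshold}]
For (ii), apply Lemma \ref{l:transient} to $v(t):=(6\gamma t)^{1/3}$, for which $f_v(t)\le a_ct^{1/3}$.

For (i), we may assume $a>0$. Choose $a'\in(a,a_c)$, and put $\epsilon:=(a'-a)/2$. Fix a large $J$. Let $I_J:=0$, and for $j>J$ let
$$v_j:=a'j^4-I_{j-1},\qquad I_j:=I_{j-1}+\gamma\Delta_j/v_j^2,$$
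until the first index $j_*$ at which $v_j<\epsilon j^4$.

We claim that $j_*<\infty$. Otherwise $b_j:=v_j/j^4$ stays in $[\epsilon,a']$, and
$$b_{j+1}-b_j=\frac4j\Big(a'-b_j-\frac{3\gamma}{b_j^2}\Big)+O(j^{-2})\le-\frac{4(a_c-a')}j+O(j^{-2}),$$
which is impossible.

Let $N:=n_{j_*-1}$. We stop at $x$ if $n_{j-1}<|x|\le n_j$ with $J<j<j_*$ and $\alpha(\Vb(x)-V(x))>v_j$. We also stop at all remaining vertices of $\T_N$. By Markov's inequality, \eqref{tilt} and Lemma \ref{l:corridor}, the cost of the first kind of stop at a given $x\in\T_n$ is at most
$$p^n\exp(-v_j-I_{j-1}+Cj^3)=p^n\exp(-a'j^4+Cj^3).$$
The cost of the second kind at a given $x\in\T_N$ is at most
$$p^N\exp(-I_{j_*-1}+Cj_*^3)\le p^N\exp(-(a'-\epsilon)j_*^4+Cj_*^3).$$
For large $J$, the bound on $\#\T_n$ and Lemma \ref{l:DP} give $K_N\le2\sum_{n\ge n_J}\exp(-\frac\epsilon2n^{1/3})$. Letting $J\to\infty$, we get $K(\T)=0$.
\end{proof}

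\begin{proof}[Proof of Theorem \ref{t:notest}]
The two functions
$$v_\pm(t):=(6\gamma t)^{1/3}\Big(1+\frac1{10}\big[(\pm\sin\log t)^+\big]^2\Big)$$
satisfy the hypotheses of Lemma \ref{l:transient}. Let $m_0^\pm:=1$, and for $n\ge1$ let $m_n^\pm$ be the least power of $2$ exceeding $p^{-n}\exp(f_{v_\pm}(n)+n^{3/10})$. The sequences $m^+$, $m^-$ and $m^+\wedge m^-$ are non-decreasing sequences of powers of $2$, so they are the generation sizes of spherically symmetric trees. On the first two, Lemma \ref{l:transient} applies to the flow $\mu(x):=1/m^\pm_{|x|}$, and the walk is transient.

For either sign, $v_\pm(r)\ge(6\gamma r)^{1/3}$ for all $r$. Moreover, the ratio of the two sides exceeds $1+\frac1{40}$ on a fixed proportion of each interval $[\ee^{-2\pi}t,t]$. So there is $c>0$ such that, for large $t$,
$$\gamma\int_1^tv_\pm(r)^{-2}\d r\le\Big(\frac{a_c}3-c\Big)t^{1/3}.$$
For each $t$, at least one of $v_+(t)$ and $v_-(t)$ equals $\frac23a_ct^{1/3}$. Hence $m_n^+\wedge m_n^-\le p^{-n}\exp((a_c-c/2)n^{1/3})$ for large $n$. By Theorem \ref{t:threshold}(i), the walk is recurrent on the third tree.

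The last assertion of the theorem follows from $G_n(m_n^+\wedge m_n^-)\le G_n(m_n^+)+G_n(m_n^-)$.
\end{proof}

\end{document}
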